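\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[hidelinks]{hyperref}
\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[numberlike=theorem]{lemma}
\declaretheorem[numberlike=theorem]{definition}
\usepackage[capitalize]{cleveref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\gv}{\mathcal{G}}
\newcommand{\band}{\mathcal{B}}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\linspan}{span}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\vf}{vf}
\DeclareMathOperator{\Var}{Var}

\title{The conditioning of Gaussian polytopes via a volume argument}
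\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The linear convergence rates known for Frank-Wolfe methods on a polytope depend on condition measures such as the vertex-facet distance.
Rademacher and Shu proved that, with constant probability, this distance is exponentially small for the convex hull of a linear number of Gaussian points.
We give a short and elementary proof of their theorem.
Its main step is deterministic: a polytope that contains a ball, and whose volume is at most that of a ball with a constant times the radius, has exponentially many facets at pairwise angles bounded below.

The same step recovers their theorem on ill-conditioned square submatrices of a Gaussian matrix.
With one additional argument it raises the constant probability in the polytope theorem to $1-o(1)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

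A Frank-Wolfe method minimizes a convex function over a polytope $P\subseteq\RR^d$ by repeatedly minimizing a linear approximation over $P$ and using the resulting vertex to update the current point.
Several variants converge linearly on smooth, strongly convex functions.
The guaranteed rate depends on the ratio between a width-like parameter of $P$ and its diameter \cite{LJ15,BS17,PR19}.
One such parameter is the \emph{vertex-facet distance}
\[
\vf(P)=\min\{\dist(v,\aff F) : F \text{ a facet of } P,\ v \text{ a vertex of } P,\ v\notin F\}.
\]
The minimum width, the pyramidal width and the facial distance are all at most $\vf(P)$ (see \cite[Section 2]{RS}).
So when $\vf(P)/\diam(P)$ is exponentially small, none of these parameters certifies fast convergence.

\subsection{Results and related work}

Rademacher and Shu showed that this happens for random polytopes, and concluded that the condition measures above do not have polynomial smoothed complexity.
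Our purpose is to give a simple proof of this, their main theorem.

\begin{restatable}[{\cite[Theorem 1.3]{RS}}]{theorem}{thmpolytope}\label{thm:polytope}
For every $\delta\in(0,1)$ there are $c,c'\in(0,1)$ with the following property.
Let $d=\lfloor\delta n\rfloor$ and let $P_{n+1}$ be the convex hull of independent standard Gaussian points $A_1,\dotsc,A_{n+1}\in\RR^d$.
Then
\[
\prob\bigl(\diam(P_{n+1})\ge\sqrt d\bigr)\ge 1-e^{-nd/32}
\]
and, for all sufficiently large $n$,
\[
\prob\bigl(\vf(P_{n+1})\le c^d\bigr)\ge c'.
\]
In particular, for large $n$, $\vf(P_{n+1})/\diam(P_{n+1})\le c^d$ with probability bounded away from zero.
\end{restatable}

We keep the outer frame of the proof in \cite{RS}.
Place a thin band along the inner side of each facet hyperplane of $P_n=\conv(A_1,\dotsc,A_n)$.
If $A_{n+1}$ lands in a band but outside $P_n$, then $\vf(P_{n+1})$ is small.
By Bonferroni's inequality the bands cover constant Gaussian measure, provided that exponentially many of them are far from parallel.

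The difficulty is to find these facets.
In \cite{RS} this is done in three steps.
The neighborliness theorem of Donoho and Tanner \cite{DT05} supplies many facets.
A Gilbert-Varshamov argument selects facets with few common vertices.
Then the angle between the affine hulls of two overlapping Gaussian samples is estimated, through a comparison of noncentral chi-square variables and a case analysis of spherical caps.
In addition, the bound of Ball and Nazarov on Gaussian surface area \cite{Ball93,Naz03} is used to discard the part of the bands inside $P_n$.

We need none of these tools.
Two union bounds show that $P_n$ contains a ball of constant radius and has less than half the volume of a concentric ball of constant radius.
Take a \emph{maximal} family of facet normals at pairwise angles bounded below.
By maximality, the part of the larger ball outside $P_n$ is covered by two caps for each member of the family.
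Each cap has exponentially small relative volume, so the family is exponentially large (\cref{lem:normals}).
The volume bound also shows that $A_{n+1}$ is unlikely to fall inside $P_n$.
The whole proof is in \cref{sec:prelim,sec:bands,sec:polytopes}, and it quotes nothing beyond the inequalities of Markov, Bonferroni and Hadamard.

Since the main step is deterministic, it applies to other polytopes.
Applied to a zonotope (\cref{sec:matrices}), it gives the companion theorem on matrices.
Here $A_S$ is the submatrix with columns indexed by $S$, and $\sigma_d$ is the least singular value.

\begin{restatable}[{\cite[Theorem 1.4]{RS}}]{theorem}{thmmatrix}\label{thm:matrix}
For every $c_0>1$ there are $c,q\in(0,1)$ such that, whenever $d\ge2$ and $n\ge c_0d$, a $d$-by-$n$ matrix $A$ with independent standard Gaussian entries satisfies
\[
\prob\Bigl(\min_{S\subseteq[n],\,\abs S=d}\sigma_d(A_S)\le c^d\Bigr)\ge1-2q^d.
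\]
\end{restatable}

The form stated in \cite{RS} follows by taking $c_2=c_4=1/c$ and $c_6=q$ there.

In \cite{RS} the bound on $\vf$ in \cref{thm:polytope} is written with a limit in $n$.
What is proved there is a bound on the lower limit, as we have stated it.
For a suitable $c$ the limit does exist and equals one.
This strengthening, which appears to be new, is proved in \cref{sec:whp} and is not needed for the other two theorems.

\begin{restatable}{theorem}{thmwhp}\label{thm:whp}
For every $\delta\in(0,1)$ there is $c_1\in(0,1)$ such that, with $d$ and $P_{n+1}$ as in \cref{thm:polytope},
$\lim_{n\to\infty}\prob\bigl(\vf(P_{n+1})\le c_1^d\bigr)=1$.
\end{restatable}

The later work that we know concerns the matrix problem.
Shmalo \cite{Shm26} found the exact exponential rate in \cref{thm:matrix}, with polynomially small failure probability, by a second moment computation; see \cite{YWS26,WHY26} for other entry distributions.
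That computation uses the joint law of the hyperplanes spanned by two fixed sets of vectors, and it does not address the requirement that a hyperplane support a facet.
We make no attempt at sharp rates, and we do not revisit the positive results of \cite{RS}, whose proofs are already short.

Our ingredients have classical sources.
Counting facets by covering with caps is a standard argument, related to the work of Figiel, Lindenstrauss and Milman \cite{FLM77} and presented in \cite[Lecture 2]{Ball97}.
A recent version is due to Florentin and Milo \cite{FM24}, who assume a bound on a covering number of the polytope.
\Cref{lem:normals} is a variant that assumes a volume bound and produces separated normals.
\Cref{lem:sample}(b) is an estimate of Kashin type \cite{Kas77}, and bounding the volume of a polytope by summing over simplices is standard.
The use of bands with Bonferroni's inequality, the diameter estimate and the amplification by spare columns in \cref{sec:matrices} come from \cite{RS}.

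\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $B(z,r)$ for the closed Euclidean ball, $\vol$ for Lebesgue measure and $\gv$ for the standard Gaussian measure on $\RR^d$.
For points $A_1,\dotsc,A_n$ and $S\subseteq[n]$, $A_S$ also denotes $\{A_i:i\in S\}$.
For unit vectors $u,v$, the sine of the angle between them is
\[
s(u,v)=\sqrt{1-(u\cdot v)^2}=\dist(u,\linspan v).
\]
A \emph{band} of width $\eps$ with unit normal $u$ and offset $b$ is the set
\[
\band(u,b,\eps)=\{x\in\RR^d : 0<b-u\cdot x\le\eps\}.
\]

\subsection{Tail bounds for a Gaussian sample}

A standard Gaussian vector $g\in\RR^d$ satisfies $\EE e^{\lambda\norm g^2}=(1-2\lambda)^{-d/2}$ for $\lambda<1/2$.
Markov's inequality with $\lambda=1/4$ and with $\lambda=-1/2$ gives
\begin{equation}\label{eq:tails}
\prob(\norm g^2>t)\le2^{d/2}e^{-t/4},
\qquad
\prob(\norm g^2\le d/2)\le 2^{-d/2}e^{d/4}\le e^{-d/16}.
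\end{equation}

\begin{lemma}\label{lem:sample}
Let $\delta\in(0,1)$, $2\le d\le\delta n$ and $r=12^{-1/(1-\delta)}$.
Let $A_1,\dotsc,A_n$ be independent standard Gaussian points in $\RR^d$.
With probability at least $1-2^{1-n}$, both of the following hold:
\begin{enumerate}
\item[(a)] $\norm{\sum_{i\in T}A_i}\le3\sqrt{n\abs T}$ for every $T\subseteq[n]$;
\item[(b)] $\frac1n\sum_{i=1}^n\dist(A_i,H)\ge r$ for every hyperplane $H$ of the form $\aff A_S$ with $\abs S=d$, or $\linspan A_S$ with $\abs S=d-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each part concerns at most $2^n$ sets, so it suffices to bound the failure probability for one set by $4^{-n}$.

For (a) with $T\neq\emptyset$, the vector $\abs T^{-1/2}\sum_{i\in T}A_i$ is standard Gaussian.
By \eqref{eq:tails} the failure probability is at most $2^{d/2}e^{-9n/4}\le4^{-n}$.

For (b), condition on $A_S$.
The distances $D_i=\dist(A_i,H)$, $i\notin S$, are independent, and there are at least $(1-\delta)n$ of them.
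Each is the absolute value of a Gaussian variable of variance one, so its density is at most $2/\sqrt{2\pi}<1$.
Hence $\EE e^{-D_i/r}\le\int_0^\infty e^{-t/r}\,dt=r$, and Markov's inequality gives
\[
\prob\Bigl(\sum_{i\notin S}D_i<rn\Bigr)\le e^n r^{(1-\delta)n}=(e/12)^n\le4^{-n}.\qedhere
\]
\end{proof}

\section{Bands parallel to the facets of a polytope}\label{sec:bands}

This section is about a fixed polytope.
We first find many facets with separated normals, and then show that exponentially thin bands parallel to them cover constant Gaussian measure.

\begin{definition}
Let $0<r<R$.
A polytope $K\subseteq\RR^d$ is \emph{$(r,R)$-round} if it contains a ball of radius $r$ and $\vol K\le\frac12\vol B(0,R)$.
\end{definition}

To $r$ and $R$ we attach the following constants, all in $(0,1)$ and independent of $d$:
\begin{equation}\label{eq:constants}
\tau=\frac r{2R},\qquad
c=\sqrt{1-\tau^2},\qquad
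a=\frac{e^{-(R+1)^2/2}}{\sqrt{2\pi}},\qquad
p=\frac{a^2\tau}2 .
\end{equation}

\begin{lemma}\label{lem:normals}
An $(r,R)$-round polytope $K\subseteq\RR^d$ has $N\ge c^{-d}/4$ facets whose outer unit normals $u_1,\dotsc,u_N$ satisfy $s(u_i,u_j)\ge\tau$ for all $i\ne j$.
\end{lemma}

\begin{proof}
Translate $K$ so that $B(0,r)\subseteq K$.
Let $u_1,\dotsc,u_N$ be a maximal family of outer unit facet normals with pairwise sines at least $\tau$.

Let $x\in B(0,R)\setminus K$.
Then $x$ violates the inequality of some facet, and the outer unit normal $u$ of that facet satisfies $u\cdot x>r$.
By maximality, $s(u,u_i)<\tau$ for some $i$.
That is, $u=(u\cdot u_i)u_i+w$ with $\norm w<\tau$.
Therefore
\[
2\tau R=r<u\cdot x\le\abs{u_i\cdot x}+\tau R .
\]
So one of $v=\pm u_i$ has $v\cdot x>\tau R$, and then
\[
\norm{x-\tau Rv}^2\le R^2-2\tau^2R^2+\tau^2R^2=(cR)^2 .
\]
Thus $B(0,R)$ is covered by $K$ and the $2N$ balls $B(\pm\tau Ru_i,cR)$.
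Comparing volumes gives $1\le\frac12+2Nc^d$.
\end{proof}

\begin{lemma}\label{lem:bands}
Let $K\subseteq\RR^d$ be an $(r,R)$-round polytope.
For each facet $F$, let $u_F$ be its outer unit normal and let $b_F$ be any number in $[-R,R]$.
Then
\[
\gv\Bigl(\bigcup_F\band(u_F,b_F,c^d)\Bigr)\ge p .
\]
\end{lemma}

\begin{proof}
Keep only the $N$ facets from \cref{lem:normals}, and shrink their bands to $\band_i=\band(u_i,b_i,\eps)$, where
$\eps=a\tau/N\le4a\tau c^d\le c^d$.
Let $X$ be a standard Gaussian vector.
The density of $u_i\cdot X$ is at least $a$ on $[-R-1,R]$, so $\gv(\band_i)\ge a\eps$.
For $i\ne j$ the joint density of $(u_i\cdot X,u_j\cdot X)$ is at most $1/(2\pi s(u_i,u_j))\le1/\tau$, so $\gv(\band_i\cap\band_j)\le\eps^2/\tau$.
By Bonferroni's inequality,
\[
\gv\Bigl(\bigcup_i\band_i\Bigr)
\ge\sum_i\gv(\band_i)-\sum_{i<j}\gv(\band_i\cap\band_j)
\ge Na\eps-\frac{N^2\eps^2}{2\tau}=p .\qedhere
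\]
\end{proof}

\section{Conditioning of Gaussian polytopes}\label{sec:polytopes}

Here we check that the hull of the first $n$ points is round, and then add the last point.
Let $d=\lfloor\delta n\rfloor\ge2$, so that $n/d\le2/\delta$, and set
\[
r=12^{-1/(1-\delta)},\qquad R=3e\,2^{2/\delta}\sqrt{2/\delta}.
\]
Almost surely $P_n=\conv(A_1,\dotsc,A_n)$ is full-dimensional and each of its facets is a simplex $\conv A_S$ with $\abs S=d$.
We assume this from now on.

\begin{lemma}\label{lem:round}
Suppose that $A_1,\dotsc,A_n$ satisfy (a) and (b) of \cref{lem:sample}.
Then $P_n$ is $(r,R)$-round, $\vol P_n\le(R/\sqrt d)^d$, and every facet hyperplane of $P_n$ is within distance $R$ of the origin.
\end{lemma}

\begin{proof}
Let $z=\frac1n\sum_iA_i\in P_n$ and let $F=\conv A_S$ be a facet.
All the points lie on one side of $\aff F$, so by (b)
\[
\dist(z,\aff F)=\frac1n\sum_{i=1}^n\dist(A_i,\aff F)\ge r .
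\]
Hence $B(z,r)\subseteq P_n$.
By (a), the point $\frac1d\sum_{i\in S}A_i$ of $F$ has norm at most $3\sqrt{n/d}\le R$.

The simplices $\conv(\{0\}\cup F)$, with $F$ a facet, cover $P_n$: follow the ray from the origin through a point of $P_n$ until it leaves $P_n$.
There are at most $2^n$ of them.
By (a) we have $\norm{A_i}\le3\sqrt n$, so by Hadamard's inequality each simplex has volume at most $(3\sqrt n)^d/d!$.
Using $d!\ge(d/e)^d$,
\[
\vol P_n\le2^n\Bigl(\frac{3e\sqrt n}{d}\Bigr)^d\le\Bigl(\frac R{\sqrt d}\Bigr)^d .
\]
Finally, $B(0,R)$ contains a cube of side $2R/\sqrt d$, so $\vol P_n\le2^{-d}\vol B(0,R)$.
\end{proof}

The main theorem now follows; we repeat its statement.

\thmpolytope*

\begin{proof}
The vectors $(A_{2i-1}-A_{2i})/\sqrt2$, for $1\le i\le\lfloor(n+1)/2\rfloor$, are independent standard Gaussian vectors, and there are at least $n/2$ of them.
If $\diam(P_{n+1})<\sqrt d$, they all have squared norm less than $d/2$.
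By \eqref{eq:tails} this has probability at most $e^{-nd/32}$.

For the second bound, condition on points $A_1,\dotsc,A_n$ that satisfy (a) and (b) of \cref{lem:sample}.
Write the inequality of each facet $F$ of $P_n$ as $u_F\cdot x\le b_F$ with $\norm{u_F}=1$, and let $U=\bigcup_F\band(u_F,b_F,c^d)$ with $c$ as in \eqref{eq:constants}.
By \cref{lem:round}, $P_n$ is $(r,R)$-round and $\abs{b_F}\le R$.
So $\gv(U)\ge p$ by \cref{lem:bands}.
Also $\gv(P_n)\le\vol P_n\le(R/\sqrt d)^d$.

Suppose that $A_{n+1}\in U\setminus P_n$, say $0<b_F-u_F\cdot A_{n+1}\le c^d$.
Since $A_{n+1}\notin P_n$, it is a vertex of $P_{n+1}$.
Since it satisfies the inequality of $F$ strictly, $F$ is still a facet of $P_{n+1}$ and does not contain $A_{n+1}$.
Hence $\vf(P_{n+1})\le\dist(A_{n+1},\aff F)\le c^d$.
We conclude that
\begin{equation}\label{eq:final}
\prob\bigl(\vf(P_{n+1})\le c^d\bigr)\ge(1-2^{1-n})\bigl(p-(R/\sqrt d)^d\bigr),
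\end{equation}
which exceeds $c'=p/2$ for large $n$.
\end{proof}

\section{Conditioning of random matrices}\label{sec:matrices}

For matrices we need hyperplanes spanned by $d-1$ columns.
These are the hyperplanes through the origin parallel to the facets of the zonotope generated by the columns, so \cref{lem:bands} applies again.

\thmmatrix*

\begin{proof}
Let $\delta=2/(1+c_0)$ and $m=\lceil d/\delta\rceil$.
Then $d\le m\le n$ and $n-m\ge(c_0-1)d/2-1$.
Condition on the first $m$ columns $A_1,\dotsc,A_m$.
With probability at least $1-2^{1-m}$ they span $\RR^d$ and satisfy (a) and (b) of \cref{lem:sample}, with $m$ in place of $n$.
Assume that they do, and let
\[
Z=\Bigl\{\frac1m\sum_{i=1}^mt_iA_i : t\in[-1,1]^m\Bigr\}.
\]
Every vertex of $Z$ has the form $\frac1m\bigl(\sum_{i\in T}A_i-\sum_{i\in[m]\setminus T}A_i\bigr)$, so $Z\subseteq B(0,6)$ by (a).

For a unit vector $u$, the maximum of $u\cdot x$ on $Z$ is $\frac1m\sum_i\abs{u\cdot A_i}$.
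The face where it is attained is parallel to the span of those $A_i$ that are orthogonal to $u$.
If this face is a facet, then $u^\perp=\linspan A_S$ for some $S\subseteq[m]$ with $\abs S=d-1$, and the maximum is at least $r$ by (b).
Hence $B(0,r)\subseteq Z$, and $Z$ is $(r,12)$-round.

Apply \cref{lem:bands} to $Z$ with every $b_F=0$.
Each column $A_j$ with $j>m$ falls in the union of the bands with probability at least $p$, independently of the others.
If one does, there are a unit vector $u$ and a set $S$ as above with $u\perp A_S$ and $\abs{u\cdot A_j}\le c^d$.
Then
\[
\sigma_d(A_{S\cup\{j\}})\le\norm{A_{S\cup\{j\}}^{\top}u}\le c^d .
\]
Define $q\in(0,1)$ by $q^2=\max\{1/2,(1-p)^{(c_0-1)/2}\}$.
As $p\le1/2$, the failure probability is at most
\[
\min\{1,\ 2^{1-m}+(1-p)^{n-m}\}\le\min\{1,4q^{2d}\}\le2q^d.\qedhere
\]
\end{proof}

\section{On the probability of bad conditioning}\label{sec:whp}

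\Cref{lem:bands} gives only a constant because separated normals may still be correlated.
In this section we remove most of the correlation by conditioning on a few principal directions, and then use Chebyshev's inequality.
Conditioning to reduce average correlation is a familiar device; see for example \cite{BRS11}.

\begin{lemma}\label{lem:whp}
Fix $r$ and $R$.
In the setting of \cref{lem:bands}, $\gv\bigl(\bigcup_F\band(u_F,b_F,c^{d/2})\bigr)\to1$ as $d\to\infty$, uniformly in $K$ and in the numbers $b_F$.
\end{lemma}

\begin{proof}
Take $u_1,\dotsc,u_N$ from \cref{lem:normals}.
Let $\eps=c^{d/2}$ and $\band_i=\band(u_i,b_i,\eps)$, and note that $N\eps\ge c^{-d/2}/4\to\infty$.
Fix positive integers $k$ and $L$, and let $d$ be large.
The letter $C$ denotes constants that depend only on $\tau$.

\emph{Removing $k$ directions.}
The matrix $\frac1N\sum_iu_iu_i^\top$ is positive semidefinite with trace one.
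Let $V$ be spanned by orthonormal eigenvectors for its $k$ largest eigenvalues, and let $w_i$ be the projection of $u_i$ onto $V^\perp$.
The remaining eigenvalues are at most $1/k$ each and have sum at most one.
The sum of their squares is $N^{-2}\sum_{i,j}(w_i\cdot w_j)^2$, which is therefore at most $1/k$.
By Cauchy-Schwarz,
\begin{equation}\label{eq:corr}
\sum_{i,j}\abs{w_i\cdot w_j}\le N^2/\sqrt k .
\end{equation}

The $u_j$ are at mutual distance at least $\tau$.
Those within $\tau/4$ of a given subspace of dimension at most $k+1$ project to points of its unit ball at mutual distance at least $\tau/2$.
By a volume comparison there are at most $D=(1+4/\tau)^{k+1}$ of them.
Applied to $V$, this shows that $I=\{i:\norm{w_i}\ge\tau/4\}$ has at least $N-D\ge N/2$ elements.
Call a pair $(i,j)\in I^2$ \emph{bad} if $\dist(w_j,\linspan w_i)<\tau/4$; this includes $i=j$.
Applied to the subspaces $V+\linspan u_i$, the same bound shows that there are at most $ND$ bad pairs.

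Let $X$ be a standard Gaussian vector, let $Y$ be its projection onto $V$, and let $Q$ be the number of $i\in I$ with $X\in\band_i$.
The variables $w_i\cdot X$ are jointly independent of $Y$.
Given $Y$, the event $X\in\band_i$ says that $w_i\cdot X$ lies in an interval of length $\eps$ with endpoint $b_i-u_i\cdot Y$.

\emph{Conditional variance.}
For a bad pair, the conditional covariance of the two indicators is at most $\prob(X\in\band_i\mid Y)\le C\eps$.
For any other pair, the covariance matrix of $(w_i\cdot X,w_j\cdot X)$ has entries in $[-1,1]$ and determinant at least $(\tau/4)^4$.
This remains true as its off-diagonal entry is moved to zero.
For such matrices, the derivative of the centered Gaussian density with respect to that entry is bounded by $C$ on all of $\RR^2$.
So the joint density differs from the product of its marginals by at most $C\abs{w_i\cdot w_j}$, and the conditional covariance is at most $C\eps^2\abs{w_i\cdot w_j}$.
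With \eqref{eq:corr},
\[
\Var(Q\mid Y)\le C\bigl(N^2\eps^2/\sqrt k+ND\eps\bigr).
\]

\emph{Conditional mean.}
Each $u_i\cdot Y$ is centered with variance at most one, so $\prob(\abs{u_i\cdot Y}>L)\le1/L^2$.
By Markov's inequality, with probability at least $1-2/L^2$, at least half of the $i\in I$ satisfy $\abs{u_i\cdot Y}\le L$.
For these $i$ the interval lies within $R+L+1$ of zero, while $w_i\cdot X$ has standard deviation in $[\tau/4,1]$.
On this event, therefore, $\EE(Q\mid Y)\ge\alpha N\eps$, where $\alpha>0$ depends only on $L$, $R$ and $\tau$.

Chebyshev's inequality, applied conditionally on $Y$, now gives
\[
\prob(Q=0)\le\frac2{L^2}+\frac C{\alpha^2}\Bigl(\frac1{\sqrt k}+\frac D{N\eps}\Bigr).
\]
Let $d\to\infty$, then $k\to\infty$, and then $L\to\infty$.
\end{proof}

\thmwhp*

\begin{proof}
Set $c_1=\sqrt c$ and repeat the proof of \cref{thm:polytope} with \cref{lem:whp} in place of \cref{lem:bands}.
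This gives \eqref{eq:final} with $c_1^d$ in place of $c^d$ and $1-o(1)$ in place of $p$.
\end{proof}

\end{document}
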